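\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Global stability of singular Ricci solitons without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alexakis, Chen and Fournodavlos constructed Ricci solitons, in all dimensions $n+1\ge3$, with a point singularity that opens up under the Ricci flow. They proved that this persists for a short time under spherically symmetric perturbations vanishing to high order at the singular point. We prove local well-posedness of a Ricci--DeTurck flow for all perturbations that are small in $L^\infty$, with no symmetry and no vanishing at the singularity. For the steady solitons that are complete at infinity we prove stability for all time, provided the perturbation is bounded by a small multiple of $(1+x)^{-1}$, where $x$ is the distance from the singular point. This exponent is optimal, and any faster power decay gives convergence to the soliton. For smooth data the singularity opens up under the associated Ricci flow.
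\end{abstract}

\tableofcontents

\section{Introduction}

How the Ricci flow acts on a singular metric depends strongly on the kind of singularity. Rough metrics that are uniformly close to a smooth one are smoothed at once, by the work of Simon \cite{Si} and of Koch and Lamm \cite{KL}. Angenent, Caputo and Knopf \cite{ACK} constructed smooth flows out of rotationally symmetric neckpinches. In the opposite direction, Vertman \cite{Ve} and Kr\"oncke and Vertman \cite{KV} studied Ricci--DeTurck flows that preserve an edge or a conical singularity.

A third behaviour was found by Alexakis, Chen and Fournodavlos \cite{ACF}. They constructed gradient Ricci solitons
\[
g=dx^2+\psi(x)^2g_{\Sn},\qquad \psi\sim a_0x^{1/\sqrt n}\quad\text{as }x\to0^+,\qquad n\ge2,
\]
whose curvature blows up like $x^{-2}$. The soliton vector field points away from $x=0$, so under the flow the singular point is instantly replaced by a boundary sphere of positive radius. A family of the steady solitons, called half-complete, extends to $x=+\infty$, where it resembles the Bryant soliton. The main theorem of \cite{ACF} is a short-time existence and uniqueness result, with a Dirichlet condition, for \emph{spherically symmetric} perturbations that are small in the norm
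\[
\int_0^1\Big(\frac{\xi^2}{x^{2\alpha}}+\frac{\xi_x^2}{x^{2\alpha-2}}\Big)dx+\int_1^\infty(\xi^2+\xi_x^2)\,dx
\]
for a \emph{large} exponent $\alpha$. The authors remark that their system does not appear to be stable for all time, because of its coefficients at infinity. We know of no later stability result for these solitons.

In this paper the initial metric $\tilde g$ has no symmetry. For each of the solitons of \cite{ACF}, we solve a Ricci--DeTurck flow for a definite time under the single assumption
\[
|\tilde g-g|_g\le\eps .
\]
This condition is scale invariant. It involves no derivatives, and $\tilde g$ need not be asymptotic to $g$ at the singular point. For the half-complete solitons we prove that the solution $G(t)$ is global, and that for every $\beta\ge0$
\[
|\tilde g-g|_g\le\frac{\eps}{(1+x)^{1+\beta}}\quad\Longrightarrow\quad|G(t)-g|_g\le\frac{C\eps}{(1+x)(1+x+t)^\beta}.
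\]
No such estimate holds for $\beta<0$. Thus the obstruction at infinity suspected in \cite{ACF} is real, and $(1+x)^{-1}$ is exactly the decay that removes it. For smooth $\tilde g$ we obtain a Ricci flow in which the singularity opens up at the same rate as for the soliton. The precise statements are Theorems \ref{local}--\ref{open} and Proposition \ref{sharp}.

For complete smooth steady solitons, Deruelle \cite{De} showed under curvature assumptions that a spectral gap for the weighted Lichnerowicz operator implies dynamical stability, and he treated the Bryant soliton. See \cite{HHS,LT} for recent results of this kind, and \cite{DL} for $L^\infty$ perturbations of expanders. We too pass through a spectral gap. Here, however, the curvature is unbounded and has both signs, and the gap needs a different proof.

One limitation should be kept in mind. Ricci flows on incomplete manifolds are not determined by their initial data; see \cite{Gi} for boundary value problems. Our uniqueness statement concerns the gauge-fixed system, in a class defined by a regularity condition at $x=0$. This condition replaces the Dirichlet condition of \cite{ACF}. We do not claim that, for symmetric data, the two constructions give the same flow.

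\subsection{Outline of the ideas}

Section \ref{sec:sol} recalls the solitons. In Section \ref{sec:prob} we pass to a gauge in which the soliton is stationary, so that the singular point is present at all times. The linearized operator $L$ is symmetric for the measure $e^{-\phi}dV_g$, where $\phi$ is the soliton potential. Near $x=0$ this measure is comparable to $x\,dx\,dA_{\Sn}$. As in the plane, there is then no Hardy inequality with weight $x^{-2}$, and no term of that size can be treated as an error.

This causes two difficulties. The first is nonlinear. Solutions need not vanish at $x=0$, so quadratic terms of size $x^{-2}|u|^2$ would produce logarithmic divergences. The coefficient of $x^{-2}$ in $L$ has a kernel $\mathcal K$, and linear solutions approach $\mathcal K$ as $x\to0$. We show that if the unknown $u$ is the perturbation of the \emph{inverse} metric, then the dangerous terms vanish identically on $\mathcal K$. This allows a contraction argument, given in Section \ref{sec:contr}, in spaces modelled on those of \cite{KL}. In Section \ref{sec:global} we obtain global existence by combining the spectral gap with a maximum principle at infinity.

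The second difficulty is the positivity of $-L$, which is proved in Section \ref{sec:pos}. Two explicit Hardy inequalities reduce it to an inequality on each sphere, which we check by spherical harmonics. Related decompositions appear in \cite{Br,NO}, and the leading part of $L$ at $x=0$ is a Riemannian relative of the Kasner system in \cite{Pe}. Finally, in Section \ref{sec:lin} we convert positivity into pointwise heat kernel bounds, using the exponential weights of Davies \cite{Da}, and deduce the linear estimates.

\section{The singular solitons}\label{sec:sol}

Throughout, $n\ge2$, $p=1/\sqrt n$ and $\nu=n-1$. The constants $c,C>0$ may depend on the soliton. On $M=(0,x_{\max})\times\Sn$ we consider solutions $g=dx^2+\psi^2g_{\Sn}$, $\phi=\phi(x)$ of
\[
Ric(g)+\nabla^2\phi+\lambda g=0 .
\]
Put $H=\psi'/\psi$, $\omega=\phi'$, $\mu=\psi^ne^{-\phi}$ and $d\mu=e^{-\phi}dV_g=\mu\,dx\,dA_{\Sn}$. The radial and tangential sectional curvatures are $K_1=-H'-H^2$ and $K_2=\psi^{-2}-H^2$. The soliton equation reads
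\begin{equation}\label{ode}
\omega'=n(H'+H^2)-\lambda,\qquad H'+(nH-\omega)H=\nu\psi^{-2}+\lambda .
\end{equation}
As in \cite{ACF}, there are two cases.
\begin{itemize}
\item[{\bf G}:] The solitons of \cite[Proposition 2.1]{ACF}. Here $\lambda\in\mathbb R$, $x_{\max}<\infty$, and $\psi,\phi$ are smooth up to $x_{\max}$. We rescale so that $x_{\max}\ge4$.
\item[{\bf HC}:] The half-complete solitons of \cite[Proposition 2.2]{ACF}. Here $\lambda=0$ and $x_{\max}=\infty$.
\end{itemize}

\subsection{Asymptotics at the singularity}

By \cite[\S2.1]{ACF} we can fix $\gamma\in(0,\frac1{12}]$ such that, for $x\le1$,
\begin{equation}\label{as0}
H=\frac px+O(x^{3\gamma-1}),\quad H'=-\frac p{x^2}+O(x^{3\gamma-2}),\quad\omega=\frac{\sqrt n-1}x+O(x^{3\gamma-1}).
\end{equation}
Note that $3\gamma<1-p$. Integrating, and adding a constant to $\phi$, we get $\psi=a_0x^p(1+O(x^{3\gamma}))$ and $\mu=x(1+O(x^{3\gamma}))$. Differentiating \eqref{ode}, and using \eqref{asinf} below for large $x$, we see that $g$ and $\nabla\phi$ have uniformly bounded geometry at scale $\min\{x,1\}$.

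Weights less singular than $x^{-2}$ obey a Hardy inequality. For $0\le s<2$ and $\eta>0$ there are $\theta,C>0$ such that, for all $r\le1$,
\begin{equation}\label{hardy}
\int_{x<r}\Big(\frac rx\Big)^s|h|^2d\mu\le\eta r^2\int|\partial_xh|^2d\mu+C\int_{x>\theta r}|h|^2d\mu .
\end{equation}
To see this, apply $\int f^2x^{1-s}dx\le4(2-s)^{-2}\int f'^2x^{3-s}dx$ to $|h|$ times a cutoff supported in $\{x\le2\theta r\}$, and take $\theta$ small. Also, logarithmic cutoffs $\chi_j$ vanishing near $x=0$ satisfy $\chi_j\to1$ and $\int|d\chi_j|^2d\mu\to0$.

\subsection{The half-complete solitons}

In case {\bf HC} we use the following facts from \cite[\S2.2]{ACF}. The trajectory lies in the open first quadrant of the unit disc of the phase plane, which means
\begin{equation}\label{disc}
\psi'>0,\qquad\mu'/\mu=nH-\omega>\sqrt{nH^2+n\nu\psi^{-2}} .
\end{equation}
For large $x$,
\begin{equation}\label{asinf}
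\psi\approx x^{1/2},\qquad\psi'\approx x^{-1/2},\qquad\psi''=O(x^{-3/2}),\qquad-C<\omega<-c .
\end{equation}
By \eqref{ode}, $\omega'=O(x^{-2})$. So $\omega=-c_0+O(1/x)$ with $c_0>0$, and then $c_0\psi\psi'=\nu+O(1/x)$. Hence
\begin{equation}\label{asinf2}
\mu'/\mu=c_0+O(x^{-1}),\qquad2\nu\psi^{-2}=c_0x^{-1}+O(x^{-2}\log x).
\end{equation}
Define
\[
\zeta=\psi'^{-2},\qquad\kappa=-\psi\psi''/\psi'^2,\qquad\sigma=1+\kappa=-H'/H^2 .
\]
From \eqref{ode} we obtain $(\mu'/\mu)'=-nH^2$ and
\begin{equation}\label{ids}
\mu'/\mu=H(\sigma+\nu\zeta),\qquad\psi(\sigma\psi')'=(\sigma-n)\psi'^2+\nu(2-\sigma).
\end{equation}

\begin{lemma}\label{kappa}
In case {\bf HC}, $\kappa>0$ and $\kappa\ge(\sqrt n-1)(1-\zeta)$ everywhere.
\end{lemma}
\begin{proof}
By \eqref{disc} and \eqref{ids}, $\sigma>\sqrt{n+n\nu\zeta}-\nu\zeta$. The right side is concave in $\zeta$, and it equals $\sqrt n$ at $\zeta=0$ and $1$ at $\zeta=1$. This proves both claims where $\zeta\le1$, in particular near $x=0$. At a first zero of $\kappa$ we would thus have $\psi'<1$ and $\psi''=0$. Then \eqref{ids} gives $\psi\psi'\kappa'=\nu(1-\psi'^2)>0$, which is impossible.
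\end{proof}
In particular $\omega'<0$, so $\omega$ has exactly one zero, $x_{\rm crit}$.

\section{The stability problem}\label{sec:prob}

\subsection{A transformed system}

We study the flow
\begin{equation}\label{flow}
\partial_tG=-2Ric(G)-2\lambda G-\mathcal L_VG,\qquad V=\nabla\phi-W,
\end{equation}
where $W^k=G^{ij}(\Gamma(G)-\Gamma(g))^k_{ij}$ is the vector field of DeTurck \cite{DT}. Connections, norms and index positions refer to $g$, which is a stationary solution. Our unknown is
\[
u=G^{-1}-g^{-1}.
\]
Write $Rm(h)_{ij}=R_{iajb}h^{ab}$, with the sign for which $Rm(g)=Ric$. Shi's formula \cite[Lemma 2.1]{Sh}, written for the inverse metric, turns \eqref{flow} into
\begin{align*}
\partial_tG^{-1}={}&G^{ab}\nabla_a\nabla_bG^{-1}-\nabla_{\nabla\phi}G^{-1}+G^{-1}Z+ZG^{-1}+\mathsf A_0(u)(\nabla u,\nabla u),\\
Z={}&Rm(G^{-1})+\nabla^2\phi+\lambda g .
\end{align*}
Here $\mathsf A_0$ is a universal bilinear form depending smoothly on $u$. The soliton equation gives $Z=Rm(u)$. Therefore
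\begin{align}
\partial_tu&=Lu+\mathcal N(u),\qquad L=\Delta-\nabla_{\nabla\phi}+2Rm,\label{pde}\\
\mathcal N(u)&=u^{ab}\nabla_a\nabla_bu+u\,Rm(u)+Rm(u)\,u+\mathsf A_0(u)(\nabla u,\nabla u).\notag
\end{align}

Decompose a symmetric $2$-tensor as
\[
h=a\,dx^2+dx\otimes b+b\otimes dx+S,\qquad S=p\tau\,\psi^2g_{\Sn}+\mathring S,
\]
where $b,S$ are tangential and $\mathring S$ is trace free. Then $|h|^2=a^2+\tau^2+2|b|^2+|\mathring S|^2$. Through orthonormal frames we regard $(a,b,S)$ as $x$-dependent tensors on the unit sphere, whose connection we call $\bar D$. Then $D=(\partial_x,\psi^{-1}\bar D)$ is a metric connection on $M$. It agrees with $\nabla$ in the radial direction $e_0$, while for tangential indices
\begin{gather*}
\nabla_ih_{00}=D_ia-2Hb_i,\qquad\nabla_ih_{0j}=D_ib_j+H(a\delta_{ij}-S_{ij}),\\
\nabla_ih_{jk}=D_iS_{jk}+H(\delta_{ij}b_k+\delta_{ik}b_j).
\end{gather*}
Moreover $\langle Rm(h),h\rangle=2K_1(\sqrt n\,a\tau-|b|^2)+K_2(\nu\tau^2-|\mathring S|^2)$. Let $\BB(h,k)=-\int\langle Lh,k\rangle d\mu$. For compactly supported $h$, an integration by parts on the spheres gives
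\begin{equation}\label{form}
\begin{split}
\BB(h,h)&=\int\big(|\nabla h|^2-2\langle Rm(h),h\rangle\big)d\mu\\
&=\int\Big(|Dh|^2+\frac{8H}\psi\langle b,\dv\mathring S+p\bar D\tau-\bar Da\rangle+\langle\mathcal Ah,h\rangle\Big)d\mu,
\end{split}
\end{equation}
where $\dv$ is taken on the unit sphere and
\begin{equation}\label{pot}
\begin{split}
\langle\mathcal Ah,h\rangle={}&\big(2(n+1)H^2-4H'\big)|b|^2+2\psi^{-2}|\mathring S|^2\\
&+2nH^2(a^2+\tau^2)+4\sqrt nH'a\tau-2\nu\psi^{-2}\tau^2 .
\end{split}
\end{equation}
Equivalently, with $*$ denoting a contraction with constant coefficients,
\begin{equation}\label{Lop}
Lh=\partial_x^2h+\frac{\mu'}\mu\partial_xh+\psi^{-2}\bar\Delta h+H\psi^{-1}*\bar Dh-\mathcal Ah .
\end{equation}
By \eqref{as0},
\begin{equation}\label{A0}
\mathcal A=x^{-2}\mathcal A_0+O(1+x^{3\gamma-2}),\qquad\langle\mathcal A_0h,h\rangle=2(1+p)^2|b|^2+2(a-\tau)^2 .
\end{equation}
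The nonzero eigenvalues of $\mathcal A_0$ are $(1+p)^2$ and $4$. Its kernel is
\[
\mathcal K=\{b=0,\ a=\tau\}.
\]
Let $\Pi$ be the orthogonal projection onto $\mathcal K^\perp$, and set
\[
\DD h=(Dh,\ x^{-1}\Pi h).
\]
Let $D^*E=-D_aE^a-(\mu'/\mu)E^0$ be the adjoint of $D$ with respect to $d\mu$.

\begin{lemma}\label{null}
For $|u|\le\frac12$ we have $\mathcal N(u)=F(u)+D^*E(u)$, where $E(u)^a=-u^{ab}D_bu$ and
\[
F(u)=\mathsf A_1(Du,Du)+\mathsf A_2(u,Du)+x^{-2}\mathsf A_3(u,\Pi u)+\mathsf A_4(u,u).
\]
The bilinear forms $\mathsf A_i$ depend smoothly on $(x,u)$. Together with their first derivatives in $u$, they satisfy
\[
\mathsf A_1,\mathsf A_3=O(1),\qquad\mathsf A_2=O(1+x^{-1}),\qquad\mathsf A_4=O(1+x^{3\gamma-2}).
\]
\end{lemma}
\begin{proof}
Substitute $\nabla u=Du+H*u$ in $\mathcal N$. The terms containing $Du$ or $D^2u$ are of the stated form. The others are $H^2,H',K_1,K_2$ times universal functions of $u$ that vanish to second order at $0$. By \eqref{as0}, their sum is $x^{-2}Z_0(u)$ plus a term of type $\mathsf A_4$, where $Z_0$ depends only on $n$.

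It suffices to show that $Z_0=0$ on $\mathcal K$. Indeed, we can then apply Taylor's formula to $Z_0(u)-Z_0(u-\Pi u)$ and use $dZ_0(0)=0$.

Consider on $\mathbb R_+\times\mathbb R^n$ the steady soliton
\[
g_0=dx^2+x^{2p}|dy|^2,\qquad\phi_0=(\sqrt n-1)\log x .
\]
For this background, and for $u\in\mathcal K$ with constant components, we have $Lu=0$ and $\mathcal N(u)=x^{-2}Z_0(u)$ exactly. The corresponding metric is
\[
G=(1+a)^{-1}dx^2+x^{2p}(I+S)^{-1}_{ij}dy^idy^j .
\]
It is isometric to $g_0$ by a linear change of $x$ and of $y$. So it is a steady soliton, with vector field $(1+a)(\sqrt n-1)x^{-1}\partial_x$. On the other hand,
\[
W=\frac px\big(\operatorname{tr}(I+S)-n(1+a)\big)\partial_x,\qquad V=\frac{\sqrt n-1+\sqrt n\,a-\tau}x\,\partial_x .
\]
Since $a=\tau$, $V$ is the soliton vector field of $G$. Thus $G$ is stationary for \eqref{flow}, and $Z_0(u)=0$.
\end{proof}

\subsection{The weighted spaces and the main results}

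For $z=(x,y)\in M$ and $t>0$ put
\[
\ell=c_*\min\{x,\sqrt t,1\},\qquad\vartheta=\Big(\frac{\min\{x,\sqrt t,1\}}{\min\{\sqrt t,1\}}\Big)^\gamma .
\]
The constant $c_*$ is small and fixed, so that the geodesic balls $B(z,10\ell)$ are uniformly Euclidean after rescaling. In case {\bf G} they may be cut by the boundary $x=x_{\max}$. Let
\[
Q=B(z,\ell)\times(t-\ell^2,t),\qquad Q_0=B(z,\ell)\times(0,\ell^2).
\]
Write $[f]_{s,Q}$ for the $L^s$ norm with respect to the normalized measure on $Q$, and fix $q=2n+8$. A \emph{weight} is a function $w(x)$ with $0<w\le1$ and $|w'|\le mw$ for some $m$. Constants depend on $w$ only through $m$.

\begin{definition}
For $0<T\le\infty$, with suprema over $z\in M$ and $0<t\le T$, let
\begin{align*}
\|u\|_{X_T(w)}&=\sup\frac1w\Big\{|u|+\frac\ell\vartheta[\DD u]_{q,Q}+\ell[\DD u]_{2,Q_0}\Big\},\\
\|(F,E)\|_{Y_T(w)}&=\sup\frac1w\Big\{\frac{\ell^2}\vartheta[F]_{q/2,Q}+\frac\ell\vartheta[E]_{q,Q}+\ell^2[F]_{1,Q_0}+\ell[E]_{2,Q_0}\Big\}.
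\end{align*}
In case {\bf G}, elements of $X_T(w)$ are required to vanish on $x=x_{\max}$. A \emph{solution with data $u_0$} is an element $u\in X_T(1)$ with $|u|\le\frac12$ that satisfies $\partial_tu-Lu=F(u)+D^*E(u)$ in distributions, and $u(t)\to u_0$ in $L^2_{loc}$ as $t\to0$.
\end{definition}

The factor $\vartheta$ matters only where $x<\sqrt t$. It says that at positive times $xDu$ and $\Pi u$ are $O(x^\gamma)$ on average. No boundary values are prescribed for the component of $u$ in $\mathcal K$.

\begin{theorem}[Local well-posedness]\label{local}
In both cases {\bf G} and {\bf HC}, and for every weight $w$, there are $\eps_0,\eps_1,C>0$ with the following property. If $u_0$ is measurable and $|u_0|\le\eps w$ with $\eps\le\eps_0$, then \eqref{pde} has a solution on $(0,1]$ with data $u_0$ and
\[
\|u\|_{X_1(w)}\le C\eps,\qquad|\nabla^ku|\le C_k\,\eps w\,\ell^{-k}\quad(k\ge0).
\]
For each $T\le1$ it is the only solution with $\|u\|_{X_T(1)}\le\eps_1$. The map $u_0\mapsto u$ is Lipschitz from the norm $\sup|u_0|/w$ to $X_1(w)$. The solution is smooth for $t>0$. If $u_0$ is smooth on $M$, then $u$ is smooth on $M\times[0,1]$.
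\end{theorem}

\begin{theorem}[Global stability]\label{global}
In case {\bf HC}, let $\beta\ge0$ and $w_\beta=(1+x)^{-1}(1+x+t)^{-\beta}$. There is $\eps_0>0$ such that if $|u_0|\le\eps(1+x)^{-1-\beta}$ with $\eps\le\eps_0$, then the solution extends to all $t>0$, with
\[
\|u\|_{X_\infty(1)}\le C\eps,\qquad|\nabla^ku|\le C_k\,\eps\,w_\beta\,\ell^{-k}\quad(k\ge0).
\]
It is unique among solutions of sufficiently small $X_\infty(1)$ norm.
\end{theorem}

Let $\rho_t$ be the flow of $\omega\,\partial_x$, which generates the evolution of the soliton. Put $M'=M$ in case {\bf HC} and $M'=\{x<2\}$ in case {\bf G}.

\begin{theorem}[Opening up]\label{open}
There is $t_0>0$ such that the following holds for small $\eps$. Let $\tilde g$ be a smooth metric on $M$ with $|\tilde g^{-1}-g^{-1}|\le\eps$, and let $G(t)$ be the solution above. Then the flow $\Phi_t$ of $V$ is defined on $M'$ for $0\le t\le t_0$, and
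\[
\tilde g(t)=e^{2\lambda t}\,\Phi_t^*G(t)
\]
is a smooth Ricci flow, in the time variable $\int_0^te^{2\lambda s}ds$, starting from $\tilde g$. Moreover,
\begin{equation}\label{push}
x(\Phi_t(z))\ge c\sqrt t,\qquad|x(\Phi_t(z))-\rho_t(x(z))|\le C\eps\sqrt t .
\end{equation}
The curvature of $\tilde g(t)$ is at most $C/t$, and every sphere $\{x\}\times\Sn\subset M'$ has $\tilde g(t)$-area at least $c\,t^{\sqrt n/2}$.

Under the hypotheses of Theorem \ref{global}, this Ricci flow exists for all $t\ge0$. The first bound in \eqref{push} and the curvature and area bounds then hold with $\min\{t,t_0\}$ in place of $t$. If $\beta>0$, then $x(\Phi_t(z))\to x_{\rm crit}$ as $t\to\infty$, for every $z$.
\end{theorem}

\begin{proposition}[Optimality of the decay]\label{sharp}
In case {\bf HC}, let $k<1$. There are no constants $C,\eps_0>0$ such that
\[
\sup_{t>0}\,\sup_{x=1}|u|\le C\sup_M(1+x)^k|u_0|
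\]
for all data with $|u_0|\le\eps_0(1+x)^{-1}$.
\end{proposition}

\begin{remark}
By the one-dimensional Sobolev inequality, the initial data of \cite[Theorem 3.1]{ACF} satisfy the hypothesis of Theorem \ref{local} with $w=1$.
\end{remark}

\section{The contraction mapping}\label{sec:contr}

\subsection{The linear statements}

Let $\HH$ be the completion of the compactly supported smooth tensors in the norm $\|h\|_\HH^2=\int(|\DD h|^2+|h|^2)d\mu$. From now on $L^2$ means $L^2(d\mu)$. We rely on two propositions, whose proofs occupy Sections \ref{sec:pos} and \ref{sec:lin}.

\begin{proposition}\label{pos}
The form $\BB$ is bounded on $\HH$, and $\BB(h,h)\ge c\|h\|_\HH^2-C\|h\|_{L^2}^2$. In case {\bf HC},
\[
\BB(h,h)\ge c\|h\|_\HH^2 .
\]
\end{proposition}

Thus $\BB$ defines a self-adjoint realization of $L$ and a semigroup $e^{tL}$. In case {\bf HC} the semigroup decays exponentially in $L^2$.

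\begin{proposition}\label{lin}
Let $T\le1$, $|u_0|\le Cw$ and $(F,E)\in Y_T(w)$. The problem $\partial_tu-Lu=F+D^*E$, $u(0)=u_0$, has exactly one solution in $X_T(1)$. It is given by Duhamel's formula, and
\begin{equation}\label{linest}
\|u\|_{X_T(w)}\le C\big(\sup|u_0|/w+\|(F,E)\|_{Y_T(w)}\big),
\end{equation}
with $C$ independent of $T$. In addition, for all $R,N$,
\begin{equation}\label{extra}
\int_0^T\!\!\int_{x<R}|F|\,d\mu\,dt\le C_R\|(F,0)\|_{Y_T(1)},\qquad\sup_{x\le R}|e^Lf|\le C_{R,N}\|e^{-Nx}f\|_{L^2}.
\end{equation}
\end{proposition}

We also use the local $L^q$ and Schauder theory for parabolic systems with scalar principal part \cite{LSU}. In particular, if $\partial_tv-Lv=F+D^*E$ on $\tilde Q=B(z,2\ell)\times(t-2\ell^2,t)$, then
\begin{equation}\label{Lq}
\ell[\nabla v]_{q,Q}\le C\big(\sup_{\tilde Q}|v|+\ell^2[F]_{q/2,\tilde Q}+\ell[E]_{q,\tilde Q}\big).
\end{equation}
The right side also bounds a scaled H\"older norm of $v$ on $Q$. In case {\bf G}, local estimates near $x=x_{\max}$ always mean those for the Dirichlet problem.

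\subsection{Proof of Theorem \ref{local}}

\emph{Existence and uniqueness.} We have $\ell(1+x^{-1})\le C$, $\vartheta\le1$ and $\ell^2(1+x^{3\gamma-2})\le C\vartheta$. Hence Lemma \ref{null} and H\"older's inequality give, for $u,v$ of norm at most $\frac12$,
\begin{equation}\label{quad}
\|(F,E)(u)-(F,E)(v)\|_{Y_T(w)}\le C\big(\|u\|_{X_T(w)}+\|v\|_{X_T(w)}\big)\|u-v\|_{X_T(w)} .
\end{equation}
Send $v$ to the solution of the linear problem with data $u_0$ and source $(F,E)(v)$. By \eqref{linest} and \eqref{quad}, this map is a contraction of a ball of radius $C\eps$ in $X_1(w)$. Its fixed point is a solution, and it depends on $u_0$ in a Lipschitz way. By the uniqueness in Proposition \ref{lin}, every solution in $X_T(1)$ is a fixed point of the same map. So \eqref{quad} with $w=1$ gives uniqueness.

\emph{Regularity for $t>0$.} Rescale a cylinder $Q$ to unit size. There $u$ is H\"older continuous, by \eqref{Lq}. Also $\partial_tu-\nabla_a(G^{ab}\nabla_bu)\in L^{q/2}$, with $q/2>n+3$. Therefore $\nabla u$ is H\"older continuous, and the Schauder estimates apply to all orders. Regarding the system as linear in $u$, we obtain
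\begin{equation}\label{der}
|\nabla^ku|\le C_k\|u\|_{X_T(w)}\,w\,\ell^{-k}
\end{equation}
for every solution of small norm.

\emph{Regularity at $t=0$.} Let $u_0$ be smooth and put $v=u-u_0$. On a fixed relatively compact open set,
\[
\partial_tv=\nabla_a(G^{ab}\nabla_bv)+O(1)+O(|\nabla v|^2),
\]
where the last constant depends only on $n$. Test with $\chi^2e^{-d/r}v$, where $\chi$ is a fixed cutoff and $d$ is the distance from a point $z$. Since $|v|$ is small, $I=\int\chi^2e^{-d/r}|v|^2$ satisfies $I'\le Cr^{-2}I+Cr^{n+1}$, and $I(0)=0$. Taking $t=r^2$, we see that the mean of $|v(t)|^2$ over $B(z,\sqrt t)$ is $O(t)$.

Interpolation with \eqref{der} now gives $|v|+\sqrt t\,|\nabla v|=O(t^\delta)$ locally, for every $\delta<\frac12$. So $G$ is continuous up to $t=0$, and $|\nabla u|^2$ lies locally in every $L^s$, $s<\infty$. The $W^{2,s}$ and Schauder estimates for the initial value problem then give smoothness up to $t=0$. \qed

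\begin{remark}\label{restart}
Solutions can be restarted. If $u$ is a small solution and $s\ge\frac12$, then $u(s+\cdot)$ has $X(1)$ norm at most $C\|u\|_{X_T(1)}$ on time intervals of length at most $1$. Indeed, on the cylinders $Q_0$, and on the cylinders $Q$ with $\sqrt t\le x$, this follows from \eqref{der}. The remaining cylinders are translates of cylinders for $u$, and $\vartheta$ is nonincreasing in $t$. By uniqueness, $u(s+\cdot)$ is therefore the solution of Theorem \ref{local} with data $u(s)$.

In particular, the local solutions started at times $0,\frac12,1,\dots$ fit together as long as $\sup|u|$ stays small. The $X_T(1)$ norm of the resulting solution is at most $C\sup|u|$.
\end{remark}

\subsection{Proof of Theorem \ref{open}}

We use Theorem \ref{global} only for the assertions about large times. By \eqref{der}, $|W|\le C\eps/\ell$. So an integral curve of $V$ satisfies $|\dot x-\omega(x)|\le C\eps/\ell$.

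Let $\theta^2=\sqrt n-1$. Choose $t_0\le1$ so that $\omega\ge3\theta^2/(4x)$ for $x\le\theta\sqrt{t_0}$. At a point where $x=\theta\sqrt t$ and $t\le t_0$, we have
\[
\dot x\ge\frac{\frac34\theta-C\eps}{\sqrt t}>\frac\theta{2\sqrt t}.
\]
Likewise $\dot x>0$ where $x=\theta\sqrt{t_0}$ and $t\ge t_0$. Thus $x\ge\theta\sqrt{\min\{t,t_0\}}$ along every integral curve starting at $t=0$.

Along such a curve $|W|\le C\eps/\sqrt{\min\{t,t_0\}}$. Since $\omega'$ is bounded above, Gronwall's inequality gives the second bound in \eqref{push}. In case {\bf G} we decrease $t_0$ so that the curves from $M'$ stay in $\{x<3\}$. Hence $\Phi_t$ is defined as claimed, and \eqref{flow} shows that $\partial_t\tilde g=-2e^{2\lambda t}Ric(\tilde g)$.

The curvature bound follows from $|Rm(G)|\le C\ell^{-2}$. The image under $\Phi_t$ of a sphere projects onto $\Sn$ with degree one, and on this image $\psi\ge c\min\{t,t_0\}^{p/2}$. This gives the area bound. Finally, if $\beta>0$ then $\dot x=\omega(x)+o(1)$ as $t\to\infty$. As $\omega$ is strictly decreasing, $x\to x_{\rm crit}$. \qed

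\section{Global stability}\label{sec:global}

In this section we are in case {\bf HC}, and constants may depend on $\beta$.

\subsection{Proof of Theorem \ref{global}}

Suppose the solution has been continued to a time $T\ge2$, and let
\[
\MM=\sup_{t\le T}\,\sup_M|u|/w_\beta .
\]
We claim that there are $\eps_2,C_1$, independent of $T$, such that
\begin{equation}\label{boot}
\MM\le\eps_2\quad\Longrightarrow\quad\MM\le C_1\eps .
\end{equation}
This proves the theorem. Indeed, each $w_\beta(\cdot,s)$ is a weight with $m=1+\beta$. By Theorem \ref{local} and Remark \ref{restart}, $|u|\le C\eps w_\beta$ for $t\le2$, and extending the solution by half a unit of time increases $\MM$ at most by a fixed factor. So for small $\eps$, \eqref{boot} gives $\MM\le C_1\eps$ for all $T$ by induction. The remaining assertions follow by restarting.

\medskip\noindent\emph{Step 1: the far region.} Let $\mathcal P=\partial_t-G^{ab}\nabla_a\nabla_b+\nabla_{\nabla\phi}$. For $x\ge2$ we have $|u|\le1/x$, $|Rm|\le C/x$ and $\langle Rm(u),u\rangle\le(\nu\psi^{-2}+Cx^{-2})|u|^2$. So \eqref{pde} gives, where $u\ne0$,
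\[
\mathcal P|u|\le(2\nu\psi^{-2}+Cx^{-2})|u|+C|\nabla u|^2,\qquad\mathcal P|u|^2\le Cx^{-2}|u|-|\nabla u|^2 .
\]
By \eqref{asinf2}, the function $f=|u|+C|u|^2$ therefore satisfies
\begin{equation}\label{sub}
\mathcal Pf\le(c_0x^{-1}+Cx^{-2}\log x)f .
\end{equation}
With $t_*=1+16\beta/c_0^2$, consider
\[
f_1=\frac{1+x^{-1/2}}{x\,(x+c_0t)^\beta},\qquad f_2=\frac{e^{-3c_0x/4}}{(t+t_*)^\beta}.
\]
Using \eqref{asinf2} and $|u|\le1/x$, we compute
\[
\frac{\mathcal Pf_1}{f_1}=\frac{c_0}x+\frac{c_0}{2x^{3/2}}+O(x^{-2}),\qquad\frac{\mathcal Pf_2}{f_2}\ge\frac{c_0^2}8-\frac Cx .
\]
Both are supersolutions of \eqref{sub} on $\{x\ge R\}$, for a large $R$ which we now fix. Put $\MM_0=\sup_{x\le R,\,t\le T}(1+t)^\beta|u|$. The function $f$ and the coefficients of $\mathcal P$ are bounded on $\{x\ge R\}\times[1,T]$, so the maximum principle gives
\begin{equation}\label{far}
|u|\le C\eps w_\beta+C\MM_0e^{-3c_0x/4}(1+t)^{-\beta}\qquad(x\ge R).
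\end{equation}
In particular $\MM\le C\eps+C\MM_0$. Also $\MM_0\le\MM$.

\medskip\noindent\emph{Step 2: an energy estimate.} Let $R'\ge R$ be a parameter. We write $C'$ for constants that depend on $R'$. Let $\chi(x)$ be a cutoff equal to $1$ on $\{x\le R'\}$ and to $0$ on $\{x\ge R'+1\}$. Test the equation with $\chi^2u$, first inserting a logarithmic cutoff at $x=0$. Using
\[
\BB(u,\chi^2u)=\BB(\chi u,\chi u)-\int|d\chi|^2|u|^2d\mu
\]
and Proposition \ref{pos}, we find that $I=\|\chi u\|_{L^2}^2$ satisfies
\[
I'\le-cI+C\int_{R'<x<R'+1}|u|^2d\mu+C\int_{x<R'+1}|u|\big(|F(u)|+|Du|^2+|u|^2\big)d\mu .
\]
By \eqref{asinf2}, the shell in the first integral has measure at most $Ce^{5c_0R'/4}$. By \eqref{far}, that integral is thus at most $(C'\eps^2+C\MM^2e^{-c_0R'/4})(1+t)^{-2\beta}$.

For the second integral, restart the solution at a time $s\ge1$ with the weight $w_\beta(\cdot,s)\le(1+s)^{-\beta}$. By \eqref{quad} and \eqref{extra}, its integral over $[s,s+1]\cap[1,T]$ is at most $C'\MM^3(1+s)^{-2\beta}$. Since $I(1)\le C'\eps^2$, we conclude that
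\[
I(t)\le\big(C'\eps^2+C'\MM^3+C\MM^2e^{-c_0R'/4}\big)(1+t)^{-2\beta}.
\]

\medskip\noindent\emph{Step 3: the near region.} For $t\ge2$, apply Duhamel's formula on $[t-1,t]$. By \eqref{linest}, \eqref{extra} and \eqref{quad},
\[
\sup_{x\le R}|u(t)|\le C\|e^{-Nx}u(t-1)\|_{L^2}+C\MM^2(1+t)^{-\beta}.
\]
For a large fixed $N$, the norm on the right is at most $I(t-1)^{1/2}+Ce^{-R'}\MM(1+t)^{-\beta}$. This bounds $\MM_0$, and Step 1 yields
\[
\MM\le C'\eps+C'\MM^{3/2}+Ce^{-cR'}\MM .
\]
Choose first $R'$ large and then $\eps_2$ small. This proves \eqref{boot}. \qed

\subsection{Proof of Proposition \ref{sharp}}

Let $f=\mu^{-1}\int_0^x\mu\,dx$. Let $h_*$ be the tensor with $a=f'$, $\tau=\sqrt nHf$, $b=0$ and $\mathring S=0$; it is the Hessian of a primitive of $f$. We have
\[
f'+\frac{\mu'}\mu f=1,\qquad\Big(\frac{\mu'}\mu\Big)'=-nH^2,\qquad H'+\frac{\mu'}\mu H=\nu\psi^{-2}.
\]
Differentiating these identities and using \eqref{pot} and \eqref{Lop}, we find $Lh_*=0$.

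Near $x=0$, both $a$ and $\tau$ equal $\frac12+O(x^{3\gamma})$, and $|\DD h_*|=O(x^{3\gamma-1})$. At infinity $f=c_0^{-1}+O(1/x)$, so $|h_*|\le C(1+x)^{-1}$, and $\DD h_*$ is bounded. Hence $h_*\in X_1(1)$, and $e^{tL}h_*=h_*$ by Proposition \ref{lin}. Also $h_*\ne0$ at $x=1$, because $\tau>0$.

Let $u^\eps$ be the solution with data $\eps h_*\mathbf 1_{x>R}$. For fixed $t$, \eqref{linest} and \eqref{quad} show that, as $\eps\to0$,
\[
\eps^{-1}u^\eps(t)\to e^{tL}(h_*\mathbf 1_{x>R})=h_*-e^{tL}(h_*\mathbf 1_{x\le R}).
\]
The last term decays exponentially in $L^2$ as $t\to\infty$, and hence on $\{x=1\}$ by \eqref{extra}. The proposed estimate would thus give $|h_*|_{x=1}\le CR^{k-1}$ for all large $R$, a contradiction. \qed

\section{Positivity: Proof of Proposition \ref{pos}}\label{sec:pos}

By \eqref{form}, \eqref{A0} and $|b|\le|\Pi h|$,
\begin{equation}\label{diff}
\Big|\BB(h,h)-\int|\partial_xh|^2d\mu\Big|\le C\int\Big(\frac{|\bar Dh|^2}{\psi^2}+\frac{|\Pi h|^2}{x^2}+(1+x^{3\gamma-2})|h|^2\Big)d\mu .
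\end{equation}
Together with \eqref{hardy}, this shows that $\BB$ is bounded. For the lower bound we first treat case {\bf HC}.

\subsection{Reduction to the spheres}

Let $\alpha(x)$ be any smooth function, and let $f$ have compact support. Expand $\int(f'-\alpha f/\psi)^2\mu\,dx\ge0$ and use \eqref{ids}. This gives
\[
\int f'^2\mu\,dx\ge\int\frac{P_\alpha}{\psi^2}f^2\mu\,dx,\qquad P_\alpha=-\psi\alpha'-\alpha\Big(\kappa\psi'+\frac\nu{\psi'}+\alpha\Big).
\]
By \eqref{ids} again,
\begin{align*}
\alpha&=-\frac\nu{2\psi'}&&\text{gives}\quad P_\alpha=P:=\nu\kappa+\frac{\nu^2\zeta}4,\\
\alpha&=(\sqrt n-\sigma)\psi'-\frac\nu{2\psi'}&&\text{gives}\quad P_\alpha=2\sqrt n(\sigma-\sqrt n)\psi'^2+\nu+\frac{\nu^2\zeta}4 .
\end{align*}
We apply the first inequality to $b$ and $\mathring S$, and the second to $a$ and $\tau$. In the rest of this section, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ of the unit sphere. From \eqref{form} and \eqref{pot} we get
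\begin{equation}\label{slice}
\BB(h,h)\ge\int_0^\infty\psi^{-2}(\mathcal R+\mathcal C)\,\mu\,dx,
\end{equation}
where $\mathcal C=8\psi'\,(b,\dv\mathring S+p\bar D\tau-\bar Da)$ and
\begin{align*}
\mathcal R={}&\|\bar Dh\|^2+\big[\psi'^2(2n+6+4\kappa)+2P\big]\|b\|^2+(2+P)\|\mathring S\|^2\\
&+2\sqrt n\,\sigma\psi'^2\|a-\tau\|^2+\nu\big(\|a\|^2-\|\tau\|^2\big)+\frac{\nu^2\zeta}4\big(\|a\|^2+\|\tau\|^2\big).
\end{align*}
We have $\nu|a^2-\tau^2|\le\frac52\psi'^2(a-\tau)^2+\frac1{10}\nu^2\zeta(a+\tau)^2$ and $2\sqrt n\,\sigma>2\sqrt2>\frac52$. Hence
\begin{equation}\label{Rpos}
\mathcal R\ge c\big(\|\bar Dh\|^2+\psi'^2\|\Pi h\|^2+\zeta\|h\|^2\big).
\end{equation}
Lemma \ref{kappa} gives $P\ge\min\{\nu(\sqrt n-1),\nu^2/4\}$. Therefore
\begin{equation}\label{Plow}
P\ge\max\{n-2,\tfrac14\}.
\end{equation}

\subsection{The inequality on the spheres}

\begin{lemma}\label{key}
There is $\eta=\eta(n)>0$ such that $\mathcal R+(1+\eta)\mathcal C\ge0$ for every $x$.
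\end{lemma}
\begin{proof}
We show that the terms produced by completing squares in $\mathcal C$ are at most $C(n)\psi'^2\|b\|^2$, and that they leave a margin $c(n)\psi'^2\|b\|^2$. Replacing $\mathcal C$ by $(1+\eta)\mathcal C$ multiplies these terms by $(1+\eta)^2$, so this proves the lemma.

\emph{The trace-free part.} Let $U_{ijk}=\bar D_i\mathring S_{jk}-\bar D_j\mathring S_{ik}$. Commuting derivatives on the unit sphere gives
\[
\tfrac12\|U\|^2=\|\bar D\mathring S\|^2+n\|\mathring S\|^2-\|\dv\mathring S\|^2 .
\]
Since $\sum_iU_{iji}=(\dv\mathring S)_j$, we have $\frac12|U|^2\ge|\dv\mathring S|^2/\nu$. By \eqref{Plow},
\[
\|\bar D\mathring S\|^2+(2+P)\|\mathring S\|^2\ge\frac n\nu\|\dv\mathring S\|^2 .
\]
The gradients of the first spherical harmonics are conformal Killing fields, so they are orthogonal to $\dv\mathring S$. Let $b^\perp$ be the part of $b$ orthogonal to them. Then the terms of $\mathcal R+\mathcal C$ containing $\mathring S$ add up to at least $-16\frac\nu n\psi'^2\|b^\perp\|^2$.

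\emph{Splitting into modes.} What remains is diagonal with respect to the Hodge decomposition of $b$ and the expansion in spherical harmonics. The constant parts of $a,\tau$ contribute a nonnegative amount, by \eqref{Rpos}. For the coclosed part of $b$ the margin is at least
\[
2n+6-16\nu/n=2n+16/n-10\ge8\sqrt2-10>0 .
\]

Now let $Y$ be a normalized eigenfunction with eigenvalue $\Lambda>0$, so that $\Lambda=n$ or $\Lambda\ge2n+2$. Consider the components $a_YY$, $\tau_YY$ and $b_Y\bar DY/\sqrt\Lambda$. For the last one, $\|\bar Db\|^2=(\Lambda-\nu)b_Y^2$. Discard the last term of $\mathcal R$ and put $\Theta=2\sqrt n\,\sigma\psi'^2$. The terms containing $a_Y,\tau_Y$ are
\[
(\Lambda+\nu)a_Y^2+(\Lambda-\nu)\tau_Y^2+\Theta(a_Y-\tau_Y)^2+8\psi'\sqrt\Lambda\,b_Y(p\tau_Y-a_Y).
\]
Their minimum over $a_Y,\tau_Y$ is $-J\psi'^2b_Y^2$, where
\[
J=16\Lambda\,\frac{\Lambda(1+p^2)-\nu^2/n+\Theta(1-p)^2}{\Lambda^2-\nu^2+2\Theta\Lambda}=8(1-p)^2+J_1 .
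\]
With $A=8(1+p)^2$ and $\Lambda'=\Lambda-\nu^2/\Lambda$, the second summand is
\[
J_1=\frac{\zeta\,\mathsf N}{\zeta\Lambda'+4\sqrt n\,\sigma},\qquad\mathsf N=A\Lambda'-\frac{16\nu^2}n\Big(1-\frac{n+1}\Lambda\Big).
\]
It remains to find a positive lower bound for the margin
\[
\mathsf m=2\zeta(\Lambda-\nu+P)+2n+6+4\kappa-16\tfrac\nu n\mathbf 1_{\Lambda>n}-8(1-p)^2-J_1 .
\]
The estimates below also show that $J_1$ is bounded above. We use the elementary inequality
\begin{equation}\label{elem}
\frac{A_1v}{v+s}-kv\le\big(\sqrt{A_1}-\sqrt{ks}\big)_+^2\qquad(v\ge0;\ A_1,k,s>0).
\end{equation}

\emph{Case 1: $\Lambda=n$.} Here $\Lambda'=(2n-1)/n$ and $\mathsf N\le16(3n-1)/n$. Hence $J_1\le27\zeta/(\zeta+2\sqrt2)$. By \eqref{elem}, $J_1-2\zeta\le(\sqrt{27}-2^{5/4})^2<8$. Thus
\[
\mathsf m\ge2n-2-8(1-p)^2=\frac{2(1-p)}{p^2}\big(1+p-4p^2(1-p)\big)>0 .
\]

In the other cases $\Lambda\ge2n+2$, and
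\[
\mathsf m=2\zeta(\Lambda-\nu+P)+4\kappa+A'-J_1,\qquad A'=2n-18+16p+8p^2 .
\]

\emph{Case 2: $\Lambda\ge2n+2$ and $n\ge3$.} Here $\mathsf N\le A\Lambda'$. So with $v=\zeta\Lambda$ we have $J_1\le Av/(v+4\sqrt n)$. Also $2\zeta(\Lambda-\nu)\ge kv$, where $k=\frac{n+3}{n+1}$. By \eqref{elem},
\[
\mathsf m\ge2\zeta P+4\kappa+A'-\Big(\sqrt A-\sqrt{4k\sqrt n}\Big)_+^2 .
\]
By Lemma \ref{kappa} and \eqref{Plow}, $2\zeta P+4\kappa\ge\min\{2(n-2),4(\sqrt n-1)\}$. For $n=3$ this gives $\mathsf m\ge2-0.1-1.54>0$. For $n\ge4$, the number $A'$ is increasing in $n$ and vanishes at $n=4$. Hence $\mathsf m\ge4-(\sqrt{18}-\sqrt8)^2=2$.

\emph{Case 3: $\Lambda\ge6$ and $n=2$.} Now $A=12+8\sqrt2<23.32$ and $A'=8\sqrt2-10>1.313$. Moreover
\[
\mathsf N=A\Lambda-8+\frac{24-A}\Lambda\le A\Big(\Lambda-\frac13\Big),\qquad\Lambda'\ge\Lambda-\frac13 .
\]
Put $v=\zeta(\Lambda-\frac13)/(4\sqrt2)$, so that $v\ge\zeta$. Then
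\[
J_1\le\frac{23.32\,v}{v+1+\kappa},\qquad2\zeta(\Lambda-1+P)\ge2\zeta\Big(\Lambda-\frac34\Big)\ge10.4\,v,
\]
and $\kappa\ge0.41(1-v)_+$ by Lemma \ref{kappa}. So $\mathsf m\ge0.003$ provided that
\[
(10.4\,v+1.31+4\kappa)(v+1+\kappa)-23.32\,v\ge0 .
\]
For $v\ge1$ the left side is at least $10.4\,v^2-11.61\,v+1.31$, which is positive there. For $v\le1$ it is at least
\[
(8.76\,v+2.95)(0.59\,v+1.41)-23.32\,v=5.1684\,v^2-9.2279\,v+4.1595 .
\]
This quadratic has discriminant less than $85.2-85.9<0$, so it is positive.
\end{proof}

\subsection{Conclusion}

Lemma \ref{key} says that $\mathcal R+\mathcal C\ge\frac\eta{1+\eta}\mathcal R$. Since $H\approx1/x$ on $(0,\infty)$, \eqref{slice} and \eqref{Rpos} give
\[
\BB(h,h)\ge c\int\Big(\frac{|\bar Dh|^2}{\psi^2}+\frac{|\Pi h|^2}{x^2}+\frac{|h|^2}{(\psi\psi')^2}\Big)d\mu .
\]
By \eqref{asinf}, $\psi\psi'$ is bounded on each set $\{x\ge\theta\}$. Hence \eqref{diff} yields
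\[
\|h\|_\HH^2\le C\BB(h,h)+C\int_{x<1}x^{3\gamma-2}|h|^2d\mu .
\]
By \eqref{hardy}, the last term is at most $\frac12\|h\|_\HH^2+C\BB(h,h)$. This proves the proposition in case {\bf HC}.

In case {\bf G}, rescale a half-complete soliton so that it has the same constant $a_0$ in $\psi\sim a_0x^p$. Identify tensors on the two solitons through their components, and let $\BB_0$ be the form of the half-complete one. If $h$ is supported in $\{x\le x_1\}$, then \eqref{as0}, \eqref{form}, \eqref{A0} and \eqref{hardy} give
\[
|\BB(h,h)-\BB_0(h,h)|\le C\int\big(x^{3\gamma}|\DD h|^2+x^{3\gamma-2}|h|^2\big)d\mu\le Cx_1^\gamma\|h\|_\HH^2 .
\]
So $\BB$ is coercive on such tensors when $x_1$ is small. On $\{x\ge x_1/2\}$ all coefficients are bounded. A partition of unity $\chi_1^2+\chi_2^2=1$ finishes the proof. \qed

\section{The linear step: Proof of Proposition \ref{lin}}\label{sec:lin}

At distance $r$ from the singular point, a length $r$ corresponds to an angle of order $r^{1-p}$. For $0<r\le1$ we therefore introduce the metric
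\[
g_r=r^{-2}\big(dx^2+\psi(\max\{x,r\})^2g_{\Sn}\big).
\]
Let $d_r$ be its distance, $\mathbf B_r(z)$ its unit ball at $z$, and $|\mathbf B_r(z)|$ the $d\mu$-measure of that ball. The function $\psi(\max\{x,r\})$ is at least $cr$, and its logarithmic derivative is $O(1/r)$. So the metrics $g_r$ are locally uniformly bi-Lipschitz to a Euclidean half-space. A $d_r$-ball of radius $R$ is covered by $Ce^{CR}$ unit balls. The quantities $|\mathbf B_r(z)|$ and $w(z)$ change by a factor at most $Ce^{CR}$ over a distance $R$.

\subsection{Pointwise estimates for the semigroup}

Fix $z_0=(x_0,y_0)$ and put $\|f\|_N=\|e^{-Nd_r(z_0,\cdot)}f\|_{L^2}$.

\begin{lemma}\label{davies}
Let $v=e^{tL}f$. For $N,j\ge0$, $\delta>0$ and $\delta r^2\le t\le r^2$,
\[
\|(r^2\partial_t)^jv\|_N+r\|\DD(r^2\partial_t)^jv\|_N\le C_{N,j,\delta}\|f\|_N .
\]
\end{lemma}
\begin{proof}
Let $\varphi$ be a bounded truncation of $Nd_r(z_0,\cdot)$. Then $|d\varphi|_g\le Cr^{-1}(1+r/x)^p$. We also have $|\nabla h|\le|\DD h|+C|h|/x$ and $1+p<2$. By \eqref{hardy}, for complex valued $h$ and any $\eta>0$,
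\begin{equation}\label{twist}
\begin{split}
|\BB(e^\varphi h,e^{-\varphi}\bar h)-\BB(h,\bar h)|&\le\int\big(2|d\varphi||h||\nabla h|+|d\varphi|^2|h|^2\big)d\mu\\
&\le\eta\|\DD h\|_{L^2}^2+C_\eta r^{-2}\|h\|_{L^2}^2 .
\end{split}
\end{equation}
By Proposition \ref{pos}, the form of $-e^{-\varphi}Le^\varphi+Cr^{-2}$ is thus closed and sectorial. Its real part is at least $c(\|\DD h\|_{L^2}^2+r^{-2}\|h\|_{L^2}^2)$, and the sector is independent of $r$ and $\varphi$.

Such an operator generates a holomorphic semigroup that is contractive in a fixed sector \cite[Chapters VI, IX]{Ka}. Cauchy's formula then bounds $e^{-\varphi}(r^2\partial_t)^jv$ in $L^2$, and the lower bound for the form bounds its derivative $\DD$. The term in which $\DD$ falls on $e^{-\varphi}$ is controlled by \eqref{hardy}. Finally, remove the truncation.
\end{proof}

\begin{lemma}\label{smooth}
For $r^2/8\le t\le r^2$ and every $N$, the tensor $v=e^{tL}f$ satisfies at $(z_0,t)$
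\[
|v|+r(1+r/x_0)^{2\gamma-1}|\DD v|\le C_N|\mathbf B_r(z_0)|^{-1/2}\|f\|_N .
\]
\end{lemma}
\begin{proof}
We may assume that $f$ is smooth and compactly supported, and that $\|f\|_N^2=|\mathbf B_r(z_0)|$. If $x_0\ge r$, the claim follows from Lemma \ref{davies} and the local $L^2$ to $C^1$ estimate at scale $cr$. So let $x_0<r$.

Let $\Omega$ be a rotation field of $\Sn$. The Lie derivative $\mathcal L_\Omega$ commutes with $e^{tL}$ and with $\partial_x$. Since $\psi\le Cr^p(1+x/r)$,
\[
r^{1-p}|\mathcal L_\Omega v|\le Ce^{d_r(z_0,\cdot)}\big(r|Dv|+|v|\big).
\]
We apply Lemma \ref{davies} repeatedly on short time intervals, increasing $N$ by one each time. For $r^2/16\le t\le r^2$, every tensor
\[
\hat v=(r^2\partial_t)^j\,(r^{1-p}\mathcal L_{\Omega_1})\cdots(r^{1-p}\mathcal L_{\Omega_k})\,v
\]
then has $|\hat v|^2+r^2|\partial_x\hat v|^2$ of bounded mean over $\{x<2r,\ d_{\Sn}(y,y_0)<2r^{1-p}\}$. By the Sobolev inequality in $y$,
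\[
\int_0^{2r}\big(|\hat v|^2+r^2|\partial_x\hat v|^2\big)x\,dx\le Cr^2
\]
for each $y$ with $d_{\Sn}(y,y_0)<r^{1-p}$. Put $\xi=x/r$. The Cauchy--Schwarz inequality now gives $|\hat v|\le C(1+|\log\xi|)^{1/2}$. By interior estimates at scale $cx$, the same bound holds for $x|\partial_xv|$ when $y=y_0$, $x\le r$ and $t\ge r^2/8$. It follows that
\[
x^2|\partial_tv|+x^2\psi^{-2}|\bar D^2v|+x\psi^{-1}|\bar Dv|\le C\xi^{1-p}(1+|\log\xi|)^{1/2}.
\]
Insert these bounds in $\partial_tv=Lv$, using \eqref{Lop} and \eqref{A0}. Along the line $y=y_0$ we obtain
\[
(\xi\partial_\xi)^2v-\mathcal A_0v=O(\xi^{2\gamma}),\qquad0<\xi\le1 .
\]
We solve this on each eigenspace of $\mathcal A_0$. The eigenvalues are $k^2$ with $k\in\{0,1+p,2\}$. There is a particular solution that is $O(\xi^{2\gamma})$ together with its $\xi\partial_\xi$ derivative. The homogeneous solutions $\log\xi$ (for $k=0$) and $\xi^{-k}$ (for $k>0$) are excluded by the bound $|v|\le C(1+|\log\xi|)^{1/2}$. The coefficients of the other homogeneous solutions, $\xi^k$, are bounded by evaluating at $\xi=1$.

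Hence $|v|\le C$ and $|\Pi v|+x|\partial_xv|\le C\xi^{2\gamma}$. Together with the bound for $\bar Dv$, this is the claim.
\end{proof}

With $r=1$, Lemma \ref{smooth} gives the second estimate in \eqref{extra}. By duality it also shows that $e^{tL}$ has a kernel $K_t(z,z')$, and it gives weighted $L^2$ bounds for $K_t(z,\cdot)$ and $\DD_zK_t(z,\cdot)$. Write $e^{tL}=e^{tL/2}e^{tL/2}$ and use self-adjointness. For $r^2/4\le t\le r^2$, $i,j\in\{0,1\}$ and every $N$, we get
\begin{equation}\label{kernel}
|\DD_z^i\DD_{z'}^jK_t(z,z')|\le\frac{C_N}{r^{i+j}}\Big(1+\frac rx\Big)^{i(1-2\gamma)}\Big(1+\frac r{x'}\Big)^j\,\frac{e^{-Nd_r(z,z')}}{|\mathbf B_r(z)|}.
\end{equation}

\subsection{Estimates for the source}

\begin{lemma}\label{box}
If $\|(F,E)\|_{Y_T(w)}\le1$ and $r^2\le t\le T\le1$, then
\[
\int_{t-r^2}^t\int_{\mathbf B_r(z)}\Big(|F|+\Big(\frac1r+\frac1{x'}\Big)|E|\Big)d\mu(z')\,ds\le Cw(z)\,|\mathbf B_r(z)|\Big(\frac r{\sqrt t}\Big)^\gamma .
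\]
\end{lemma}
\begin{proof}
Suppose first that $r\le c\,\ell(z,t)$, so that the domain of integration lies in the cylinder $Q$ at $(z,t)$. Since $(n+3)/q<\frac12$, H\"older's inequality bounds the left side by $Cw|\mathbf B_r(z)|(r/\ell)^{1/2}\vartheta$. This suffices, because $\vartheta\le C(\ell/\sqrt t)^\gamma$.

Otherwise $\min\{x',\sqrt t\}\le Cr$ on $\mathbf B_r(z)$. Divide this ball into the layers where $\min\{x',r\}\approx r_j=2^{-j}r$, for $j\ge0$. The $j$th layer has measure at most $C(r_j/r)^2|\mathbf B_r(z)|$.

Cover the product of this layer with $(t-r^2,t)$, with bounded overlap, by cylinders of radius comparable to $r_j$. We use cylinders $Q_0$ for $s\le cr_j^2$, and cylinders $Q$ for later times. On each cylinder the mean of the integrand is at most $Cwr_j^{-2}(r_j/\sqrt s)^\gamma$. The layer therefore contributes at most
\[
Cw\,|\mathbf B_r(z)|\,\frac{r_j^\gamma}{r^2}\int_{t-r^2}^ts^{-\gamma/2}ds\le Cw\,|\mathbf B_r(z)|\Big(\frac{r_j}{\sqrt t}\Big)^\gamma .
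\]
Summing over $j$ proves the lemma.
\end{proof}
Taking $r^2=t=T$ and covering $\{x<R\}$, we obtain the first estimate in \eqref{extra}.

\subsection{Existence and uniqueness}

Normalize so that $|u_0|\le w$ and $\|(F,E)\|_{Y_T(w)}\le1$. Define
\[
u(z,t)=\int K_tu_0\,d\mu+\int_0^t\!\!\int\big(K_{t-s}F+D_{z'}K_{t-s}\cdot E\big)d\mu\,ds .
\]
If $u_0,F,E$ have compact support, this is the usual energy solution. We prove \eqref{linest} in that case. The bounds are uniform and the integrals converge absolutely, so the general case follows by truncation.

For $r=2^{-j}\sqrt t$, let $u^{(r)}$ be the part of the double integral where $r^2/4<t-s\le r^2$, and define $\DD u^{(r)}$ by differentiating the kernel. Cover $M$ by unit balls of $g_r$, and apply \eqref{kernel} and Lemma \ref{box} with $N$ large. This gives
\begin{equation}\label{piece}
|u^{(r)}|+r(1+r/x)^{2\gamma-1}|\DD u^{(r)}|\le Cw\,(r/\sqrt t)^\gamma .
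\end{equation}
The term containing $u_0$ obeys the same bound with $r=\sqrt t$. Summing over $r$, we get $|u|\le Cw$.

\emph{The cylinders $Q$.} Fix $(z,t)$ and write $u=u_1+u_2$, where $u_2$ is generated by the sources at times $s>t-2\ell^2$. The bound \eqref{piece} applies to each part. On $Q$, only scales $r\ge c\ell$ contribute to $u_1$, so
\[
|\DD u_1|\le Cw\sum_{c\ell\le r\le\sqrt t}\frac1r\Big(1+\frac rx\Big)^{1-2\gamma}\Big(\frac r{\sqrt t}\Big)^\gamma\le Cw\,\frac\vartheta\ell .
\]
Indeed, if $x\ge\sqrt t$ the sum has boundedly many terms. If $x<\sqrt t$, its terms are comparable to $x^{2\gamma-1}r^{-\gamma}t^{-\gamma/2}$, and the smallest scale dominates.

On $\tilde Q$, only scales $r\le C\ell$ contribute to $u_2$, so $|u_2|\le Cw\vartheta$ there. Then \eqref{Lq} and $|\DD u_2|\le|\nabla u_2|+C|u_2|/x$ give $\ell[\DD u_2]_{q,Q}\le Cw\vartheta$.

\emph{The cylinders $Q_0$.} Let $\chi$ be a cutoff for $B(z,\ell)$ in $B(z,2\ell)$, and let $t'\le\ell^2$. Testing with $\chi^2u$ gives
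\begin{align*}
&\int\chi^2|u(t')|^2d\mu+\int_0^{t'}\!\!\int\chi^2|\nabla u|^2d\mu\,ds\\
&\qquad\le\int\chi^2|u_0|^2d\mu+C\int_0^{t'}\!\!\int_{B(z,2\ell)}\Big(\frac{|u|^2}{\ell^2}+|u||F|+|E|^2\Big)d\mu\,ds .
\end{align*}
Since $|u|\le Cw$, this yields $\ell[\DD u]_{2,Q_0}\le Cw$, and \eqref{linest} is proved. The same inequality improves the weak convergence $u(t)\to u_0$ to convergence in $L^2_{loc}$.

\emph{Uniqueness.} Let $u\in X_T(1)$ solve $\partial_tu=Lu$ with zero data. Lemma \ref{box}, applied with $F=|\DD u|^2$, shows that $e^{-Nx}\DD u$ is square integrable on $M\times(0,T)$ for large $N$. As $u$ is bounded, logarithmic cutoffs show that $e^{-Nx}u\in L^2(0,T;\HH)$. We may therefore test the equation with $e^{-2Nx}u$. Proposition \ref{pos} and the estimate \eqref{twist}, with $\varphi=Nx$ and $r=1$, give
\[
\frac d{dt}\|e^{-Nx}u\|_{L^2}^2\le C\|e^{-Nx}u\|_{L^2}^2 .
\]
The norm tends to $0$ as $t\to0$, so $u=0$. \qed

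\end{document}
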